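\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inn}[1]{\langle#1\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\J}{\mathbf{J}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\loc}{loc}

\begin{document}

\title[Sharp variation on lines]{The sharp variation of reduced quasiconformal mappings on lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

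\begin{abstract}
We show that homeomorphic solutions of the reduced Beltrami equation all have finite $\phi$-variation on lines if and only if $\int_0^1\phi(t)t^{-2}\,dt<\infty$. This settles the borderline case left open by Kovalev and Onninen. The underlying estimate is optimal, up to an absolute factor, both in the number of partition points and in the distortion. It extends to every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A quasiconformal mapping is absolutely continuous on almost every line, yet it can be very rough on an individual line. In the plane, the image of a segment may have Hausdorff dimension arbitrarily close to $2$. Kovalev and Onninen~\cite{KO1} discovered that solutions of the reduced Beltrami equation behave much better. We determine exactly how rough they can be, on the scale of generalized variation.

\begin{definition}
A \emph{gauge} is a convex strictly increasing function $\phi\colon[0,\infty)\to[0,\infty)$ with $\phi(0)=0$. A mapping $f$ has \emph{finite $\phi$-variation} on a compact arc $\Gamma$ if the sums $\sum_{j=1}^N\phi(\abs{f(a_j)-f(a_{j-1})})$ are bounded over all $N$ and all partitions of $\Gamma$ by consecutive points $a_0,\dots,a_N$. If this holds for every compact segment in its domain, $f$ has finite $\phi$-variation \emph{on lines}.
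\end{definition}

\begin{definition}
Let $0<k<1$. A homeomorphism $f\in W^{1,2}_{\loc}(\C;\C)$ is \emph{reduced quasiconformal} with constant $k$ if
\begin{equation}\label{red}
\abs{f_{\bar z}}\le k\re f_z\qquad\text{a.e.}
\end{equation}
\end{definition}

Let $\phi_q$ be a gauge equal to $t/(\log 1/t)^q$ for small $t$. By~\cite[Thm.~1.7]{KO1}, reduced quasiconformal mappings have finite $\phi_q$-variation on lines when $q>1$. The same paper gives a counterexample for $q<1/2$ and asks for the critical exponent. Kovalev and Onninen later found a counterexample for all $q<1$ and left the case $q=1$ open~\cite[Thm.~1.5]{KO2}. Our first result decides the matter for every gauge.

\begin{theorem}\label{main}
Let $0<k<1$ and let $\phi$ be a gauge. Every reduced quasiconformal mapping with constant $k$ has finite $\phi$-variation on lines if and only if
\begin{equation}\label{test}
\int_0^1\frac{\phi(t)}{t^2}\,dt<\infty.
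\end{equation}
Moreover, a single such mapping has infinite $\phi$-variation on every nondegenerate interval of $\R$ for every gauge that violates~\eqref{test}.
\end{theorem}

Thus the case $q=1$ fails, and $t(\log 1/t)^{-1}(\log\log 1/t)^{-s}$ is admissible exactly when $s>1$. Convexity of $\phi$ can be dispensed with; see Remark~\ref{nonconvex}.

Theorem~\ref{main} follows from two quantitative results, which hold in all dimensions. In~\cite{KO1} the upper bound for $q>1$ was extended to $\R^4$ by means of quaternions, and the authors asked for an analogue of~\eqref{red} in other dimensions. We use the following one. Throughout, $K=(1+k)/(1-k)$ and $\Omega$ is a domain in $\R^n$, $n\ge2$.

\begin{definition}
The class $\RR_k(\Omega)$ consists of the continuous mappings $f\in W^{1,1}_{\loc}(\Omega;\R^n)$ such that for a.e.\ $x$ and all unit vectors $\xi,\eta$
\begin{equation}\label{cone}
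0\le\inn{Df(x)\xi,\xi}\le K\inn{Df(x)\eta,\eta}.
\end{equation}
\end{definition}

This is a convex cone. In the plane $\inn{Df\xi,\xi}=\re f_z+\re(f_{\bar z}\bar\xi^2)$, so~\eqref{cone} is the same as~\eqref{red}. For $n=4$ the union of these classes contains the quaternionic class of~\cite{KO1}; see Section~\ref{higher}. As in~\cite{KO1}, we write
\[
\Delta_f(a,b)=\Big\langle f(b)-f(a),\frac{b-a}{\abs{b-a}}\Big\rangle,\qquad a\ne b.
\]

\begin{theorem}\label{upper}
\begin{enumerate}[\upshape(a)]
\item There is an absolute constant $C$ such that, for all $f\in\RR_k(\R^n)$ and all partitions $(a_j)_{j=0}^N$ of a segment $[a,b]$,
\begin{equation}\label{sharp}
\sum_{j=1}^N\abs{f(a_j)-f(a_{j-1})}\le\abs{f(b)-f(a)}+\frac{Ck^2}{\sqrt{1-k}}\,\Delta_f(a,b)\log N.
\end{equation}
\item If $\phi$ satisfies~\eqref{test}, then every $f\in\RR_k(\Omega)$ has finite $\phi$-variation on every compact regular $C^2$ arc in $\Omega$.
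\end{enumerate}
\end{theorem}

For a function $g$ and an interval or segment $I=[\alpha,\beta]$, put $g[I]=g(\beta)-g(\alpha)$.

\begin{theorem}\label{lower}
For every $n\ge2$ and $0<k<1$ there is a homeomorphism $f\in\RR_k(\R^n)\cap W^{1,n}_{\loc}$ of $\R^n$, fixing $0$ and $e_1$ and quasiconformal if $n$ is even, with the following properties.
\begin{enumerate}[\upshape(a)]
\item Every nondegenerate segment of the axis $\R e_1$ contains nonoverlapping segments $J_1,J_2,\dots$ such that $\inf_j j\,\abs{f[J_j]}>0$.
\item For every $N$ there is a partition $(a_j)_{j=0}^N$ of $[0,e_1]$ with
\[
\sum_{j=1}^N\abs{f(a_j)-f(a_{j-1})}\ge1+\frac{ck^2}{\sqrt{1-k}}\log N,
\]
where $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

Hence~\eqref{sharp} is optimal up to the value of $C$, for all $n$, $k$ and $N$ at once. We do not determine the best $C$, nor the least smoothness of the arc needed in Theorem~\ref{upper}(b).

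In the plane, an upper bound $C(k)\log N$ was proved in~\cite[\S3]{KO1} by a bisection argument that we reuse. The sufficiency of~\eqref{test} in Theorem~\ref{main} is a short step from that bound. The new ingredient in Theorem~\ref{upper} is a three-point inequality with the right dependence on $k$, valid in all dimensions.

Our example builds on~\cite[\S7]{KO2}, where a product measure of Kahane's type~\cite{Ka} is paired with a martingale transform, and a maximal function estimate shows that the order $\log N$ is attained. The partitions used there have equal parts, and they do not detect the case $q=1$. We use a stopping time instead. It makes the contributions of different scales come from disjoint intervals, so that they can be added.

\section{Preliminaries}

The letters $C,c$ denote positive constants, which are absolute unless stated otherwise. The inequalities~\eqref{cone} are linear in $Df$, so they are preserved by mollification. Integrating along a segment and passing to the limit, we see that $\Delta_f(a,b)\ge0$ whenever $f\in\RR_k(\Omega)$ and $[a,b]\subset\Omega$. Also,
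\begin{equation}\label{add}
\Delta_f(a,x)+\Delta_f(x,b)=\Delta_f(a,b)\qquad\text{for }x\in(a,b).
\end{equation}

We need two facts about quasiconformal mappings of $\C$ that fix $0$ and $1$; see~\cite[Ch.~3 and~5]{AIM}. First, such a mapping is determined by its Beltrami coefficient. If $\norm{\mu}_\infty\le1$ and $h_\zeta$ has coefficient $\zeta\mu$, then $h_\zeta(z)$ is holomorphic in $\abs{\zeta}<1$ for each $z$. Second, if the coefficient of $h$ is bounded by $1/3$, then $\abs{h(s)-h(t)}\le C\abs{s-t}^{1/2}$ for $s,t\in[0,1]$.

We also use Khintchine's inequality $\E\abs{\sum\pm x_j}\ge c(\sum x_j^2)^{1/2}$ for independent fair signs, and Davis's inequality~\cite{Da}
\[
\E\sup_j\abs{X_j-X_0}\le C\,\E\Big(\sum_j(X_j-X_{j-1})^2\Big)^{1/2}
\]
for real martingales.

Since a gauge is increasing, comparison with an integral shows that for any $B>0$
\begin{equation}\label{series}
\text{\eqref{test} holds}\iff\sum_{j=1}^\infty\phi(B/j)<\infty.
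\end{equation}
The next lemma is a case of the classical majorization inequality of Tomi\'c and Weyl.

\begin{lemma}\label{major}
If $d_1\ge\dots\ge d_N\ge0$ and $\sum_{i\le j}d_i\le B\sum_{i\le j}1/i$ for all $j\le N$, then $\sum_{j\le N}\phi(d_j)\le\sum_{j\le N}\phi(B/j)$ for every gauge $\phi$.
\end{lemma}

\begin{proof}
The right derivatives $p_j=\phi'_+(d_j)$ are nonnegative and nonincreasing in $j$. Convexity and summation by parts give
$\sum(\phi(d_j)-\phi(B/j))\le\sum p_j(d_j-B/j)\le0$.
\end{proof}

\begin{lemma}\label{cut}
Let $v\colon\R\to\R$ be continuous and let $I_1,I_2,\dots$ be nonoverlapping compact intervals. Suppose that for some $A,B>0$
\[
\sum_{i=1}^N\abs{v[I_i]}\ge A\log N-B,\qquad N=1,2,\dots
\]
Then $\bigcup I_i$ contains nonoverlapping intervals $J_1,J_2,\dots$ such that $\inf_j j\abs{v[J_j]}>0$.
\end{lemma}

\begin{proof}
Let $\delta=A/3$ and choose $j_0$ so that $A\log N-B>2\delta\log N+3\delta$ for $N\ge j_0$. We go through $I_1,I_2,\dots$ in turn and cut off consecutive subintervals on which $v$ changes by exactly $\delta/j$, for $j=j_0,j_0+1,\dots$ Within $I_i$ the change is taken in the direction of $v[I_i]$. We move on to $I_{i+1}$ when the increment remaining in $I_i$ is smaller than the next amount required. By continuity all other cuts are possible, and each $I_i$ is cut finitely many times.

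Let $j_i$ be the first unused index when we leave $I_i$. Then
\[
\sum_{i=1}^N\abs{v[I_i]}\le\sum_{j_0\le j<j_N}\frac{\delta}{j}+\sum_{i=1}^N\frac{\delta}{j_i}.
\]
Suppose that $N$ is the first integer with $j_N<N$. Then $N>j_0$ and the right side is at most $2\delta(1+\log N)+\delta$, a contradiction. Hence $j_N\ge N$ for all $N$, and every index $j\ge j_0$ is used. Renumbering completes the proof.
\end{proof}

\section{Logarithmic growth on lines: Proof of Theorem~\ref{upper}}

We first bound the distance between $f$ and its linear interpolant.

\begin{lemma}\label{three}
Let $f\in\RR_k(\Omega)$ and suppose that $\Omega$ contains the closed ball with diameter $[a,b]$. For $0<t<1$ put
\[
R=f((1-t)a+tb)-(1-t)f(a)-tf(b).
\]
Then
\begin{equation}\label{three1}
\abs{R}\le3\sqrt K\,\Delta_f(a,b).
\end{equation}
If $\Omega=\R^n$ and $k\le1/3$, then also
\begin{equation}\label{three2}
\abs{R}\le Ck\sqrt{t(1-t)}\,\Delta_f(a,b).
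\end{equation}
\end{lemma}

\begin{proof}
By mollification we may assume that $f$ is smooth. Restrict $f$ to a two-dimensional plane through $a$ whose directions include $b-a$ and $R$, and project the values orthogonally onto these directions. This preserves~\eqref{cone}, $R$, and $\Delta:=\Delta_f(a,b)$. We may therefore assume that $f=u+iv$ is planar, $a=0$ and $b=1$. Then $\Delta=u(1)-u(0)$.

To prove~\eqref{three1}, set
\[
U(x,y)=u(x,y/\sqrt K),\qquad V(x,y)=v(x,y/\sqrt K)/\sqrt K
\]
on the disk with diameter $[0,1]$. The field $(U,V)$ is monotone, that is, $\Delta_{(U,V)}\ge0$. It also satisfies $V_y\le U_x$, because $v_y\le Ku_x$.

Let $0\le\alpha<\beta\le1$ and $h=(\beta-\alpha)/2$. Integrating $U_x-V_y$ over the triangle with vertices $\alpha$, $\beta$, $\alpha+h+ih$ gives
\[
0\le\int_\alpha^\beta V(x,0)\,dx+\int_0^h(U-V)(\beta-s,s)\,ds-\int_0^h(U+V)(\alpha+s,s)\,ds.
\]
Monotonicity along the two slanted sides yields
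\[
(U-V)(\beta-s,s)\le(U-V)(\beta,0),\quad(U+V)(\alpha+s,s)\ge(U+V)(\alpha,0).
\]
Therefore the error of the trapezoidal rule,
\[
\Theta(\alpha,\beta)=h\,(v(\alpha)+v(\beta))-\int_\alpha^\beta v(x)\,dx,
\]
is at most $h\sqrt K(u(\beta)-u(\alpha))$. The same argument for $\overline{f(\bar z)}$ bounds $-\Theta$. Since $h\le 1/2$ and
\[
\im R=2\big(\Theta(0,t)+\Theta(t,1)-\Theta(0,1)\big),
\]
we obtain $\abs{\im R}\le2\sqrt K\Delta$. Also $\abs{\re R}\le\Delta$, because $u$ is nondecreasing on $[0,1]$. This proves~\eqref{three1}.

For~\eqref{three2} we add an imaginary multiple of $z$ to $f$, as in~\cite{KO1}. Fix $\sigma>0$ and choose $\lambda\in\R$ so that
\[
g(z)=\frac{f(z)-f(0)+(\sigma+i\lambda)z}{\Delta+\sigma}
\]
fixes $1$. Then $g$ fixes $0$, satisfies~\eqref{red}, and has $\Delta_g(z,w)\ge\sigma\abs{z-w}/(\Delta+\sigma)$. So it is a quasiconformal homeomorphism of $\C$, whose Beltrami coefficient has the form $k\mu$ with $\norm{\mu}_\infty\le1$.

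In the notation of Section~2, $h_k=g$ and $h_0$ is the identity. For $\abs{\zeta}\le1/3$ the H\"older estimate at $0$ and at $1$ gives $\abs{h_\zeta(t)-t}\le C\sqrt{t(1-t)}$. By the Schwarz lemma, $\abs{g(t)-t}\le3Ck\sqrt{t(1-t)}$. Since $R=(\Delta+\sigma)(g(t)-t)$, letting $\sigma\to0$ proves~\eqref{three2}.
\end{proof}

\begin{lemma}\label{growth}
Under the first assumption of Lemma~\ref{three}, every partition of $[a,b]$ satisfies
\begin{equation}\label{growth1}
\sum_{j=1}^N\abs{f(a_j)-f(a_{j-1})}\le\abs{f(b)-f(a)}+A\,\Delta_f(a,b)\lceil\log_2N\rceil
\end{equation}
with $A=6\sqrt K$. If $\Omega=\R^n$ and $k\le1/3$, one can take $A=Ck^2$.
\end{lemma}

\begin{proof}
Let $N=2$, $P=f(b)-f(a)$ and $\Delta=\Delta_f(a,b)\le\abs{P}$. The two increments are $tP+R$ and $(1-t)P-R$, so~\eqref{three1} gives the claim with $A=6\sqrt K$. If $P=0$, then $R=0$. Otherwise we apply the inequality
\[
\abs{X+Y}\le\abs{X}+\frac{\inn{X,Y}}{\abs{X}}+\frac{\abs{Y}^2}{2\abs{X}}
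\]
to both increments. The linear terms cancel. If $\Omega=\R^n$ and $k\le1/3$, then~\eqref{three2} yields
\[
\abs{tP+R}+\abs{(1-t)P-R}\le\abs{P}+\frac{\abs{R}^2}{2t(1-t)\abs{P}}\le\abs{P}+Ck^2\Delta.
\]

For $2^{m-1}<N\le2^m$ we use induction on $m$. Split $[a,b]$ at a partition point into two segments with at most $2^{m-1}$ parts each. Apply the induction hypothesis to both, and then use~\eqref{add} and the case $N=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Part (a) follows from Lemma~\ref{growth}, since $\sqrt K\le Ck^2/\sqrt{1-k}$ for $k\ge1/3$.

For (b), we claim that all partitions of the arc $\Gamma$ satisfy
\begin{equation}\label{arc}
\sum_{j=1}^N\abs{f(a_j)-f(a_{j-1})}\le B\log(N+1)
\end{equation}
with $B$ independent of the partition. Adding points can only increase the sum, so by compactness it suffices to prove this locally. We may thus assume that $\Gamma=\Phi([a,b])$, where $\Phi$ is a $C^2$ diffeomorphism from a ball into $\Omega$. We may also assume that this ball contains the closed ball with diameter $[a,b]$, and that $D\Phi$, $(D\Phi)^{-1}$, $D^2\Phi$ and $f\circ\Phi$ are bounded on it.

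The field $g=(D\Phi)^T(f\circ\Phi)$ is continuous, belongs to $W^{1,1}_{\loc}$, and satisfies
\[
\inn{Dg\,\xi,\xi}=\inn{(Df\circ\Phi)\,D\Phi\,\xi,\,D\Phi\,\xi}+\inn{f\circ\Phi,\,\partial_\xi^2\Phi}.
\]
The first term obeys~\eqref{cone} with a larger constant in place of $K$. The second is bounded in absolute value by some $L$ for unit $\xi$, so adding $2L$ to it gives a number in $[L,3L]$. Hence $\tilde g(x)=g(x)+2Lx$ belongs to $\RR_{k'}$ for some $k'<1$, and Lemma~\ref{growth} applies to it. The matrix $((D\Phi)^T)^{-1}$ is Lipschitz on $[a,b]$. Therefore $\abs{(f\circ\Phi)[I]}$ is at most a constant times $\abs{\tilde g[I]}+\abs{I}$ for $I\subset[a,b]$, and~\eqref{arc} follows.

Now arrange the lengths of the increments of a partition in nonincreasing order, $d_1\ge\dots\ge d_N$. The first $j$ of them occur in a partition with at most $2j+1$ parts. By~\eqref{arc} their sum is at most $B\log(2j+2)\le2B\sum_{i\le j}1/i$. Lemma~\ref{major} and~\eqref{series} complete the proof.
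\end{proof}

\section{Harmonic increments: Proof of Theorem~\ref{lower}}

Let $0<\epsilon\le1/4$ and
\[
(\omega_0,\dots,\omega_5)=(0,\ 1+i,\ 1-i,\ -1+i,\ -1-i,\ 0).
\]
The intervals of generation $m\ge0$ are $[j6^{-m},(j+1)6^{-m}]$, $j\in\mathbb Z$. To each such interval $I$ we attach a complex number $Z_I=W_I+iV_I$. In generation $0$ we put $Z_I=1$. If $I^0,\dots,I^5$ are the children of $I$ from left to right, we put
\begin{equation}\label{rule}
Z_{I^d}=Z_I+\epsilon\,\omega_dW_I.
\end{equation}
In generation $m$ we then have $0<W_I\le(1+\epsilon)^m$ and $\abs{Z_I}\le\sqrt2(1+\epsilon)^m$.

Let $Z_m=W_m+iV_m$ be the step function equal to $Z_I$ on each interval $I$ of generation $m$, and let $\gamma_m(x)=\int_0^xZ_m$. Since $\sum\omega_d=0$, on such an interval
\[
\abs{\gamma_{m+j+1}-\gamma_{m+j}}\le\sqrt2\,\epsilon\Big(\frac{1+\epsilon}{6}\Big)^jW_I\abs{I},\qquad j\ge0.
\]
Thus $\gamma_m$ converges uniformly to a continuous function $\gamma=u+iv$, and
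\begin{equation}\label{limit}
\gamma[I]=Z_I\abs{I},\qquad\sup_I\abs{\gamma-\gamma_m}\le2\epsilon W_I\abs{I}.
\end{equation}
In particular, $u$ is strictly increasing and $\abs{\gamma(x)-x}\le2\epsilon$.

\begin{lemma}\label{affine}
For every compact interval $L$ of positive length there is an affine function $\ell\colon\R\to\C$ such that $w:=\re\ell'>0$,
\[
\sup_L\abs{\gamma-\ell}\le C\epsilon w\abs{L},\qquad\text{and}\qquad\abs{\ell'}\le C(1+\abs{L}^{-1/4}).
\]
\end{lemma}

\begin{proof}
If $\abs{L}>1$, take $\ell(x)=x$. Otherwise choose $m$ with $6^{-m-1}<\abs{L}\le6^{-m}$, and cover $L$ by two adjacent intervals $I,I'$ of generation $m$.

If $I$ and $I'$ have different ancestors in generation $0$, then $Z_I=Z_{I'}=1$, because $\omega_0=\omega_5=0$. Otherwise they descend from adjacent children of one interval, through last and first children respectively. Then $Z_I$ and $Z_{I'}$ are the values at those two children. In both cases $\abs{Z_I-Z_{I'}}\le C\epsilon W_I$.

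Let $\ell$ agree with $\gamma_m$ on $I$, so that $\ell'=Z_I$. The first estimate follows from~\eqref{limit}, and the second from $(1+\epsilon)^4<6$.
\end{proof}

We now extend $\gamma$ to $\R^n$ by a formula of the Beurling--Ahlfors and Ahlfors--Weill kind; compare~\cite[\S4]{KO2}. Let $\J$ be the skew-symmetric matrix with $\J e_{2j-1}=e_{2j}$ and $\J e_{2j}=-e_{2j-1}$ for $2j\le n$, and with $\J e_n=0$ if $n$ is odd. For $\zeta\in\C$ and $\xi\in\R^n$ write $\zeta\cdot\xi=(\re\zeta)\xi+(\im\zeta)\J\xi$. Note that $\abs{\zeta\cdot\xi}\le\abs{\zeta}\abs{\xi}$.

Fix an even function $\rho\in C_c^\infty(-1,1)$ with integral $1$, and put $G(x,r)=\int\gamma(x+rs)\rho(s)\,ds$. For $x\in\R$ and $y\perp e_1$ with $r=\abs{y}>0$, define
\[
F(xe_1+y)=G(x,r)\cdot e_1+G_x(x,r)\cdot y,\qquad F(xe_1)=\gamma(x)\cdot e_1.
\]

\begin{lemma}\label{ext}
There is an absolute constant $C_0\ge1$ such that at every point off the axis $\R e_1$
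\begin{equation}\label{DF}
DF=w\,\mathrm{Id}+\beta\J+B,\qquad w>0,\quad\beta\in\R,\quad\norm{B}\le C_0\epsilon w.
\end{equation}
If $C_0\epsilon\le1/4$, then $F$ is a homeomorphism of $\R^n$ of class $W^{1,n}_{\loc}$, and it is quasiconformal when $n$ is even.
\end{lemma}

\begin{proof}
Fix $(x,r)$ and take $\ell$ from Lemma~\ref{affine} for $L=[x-r,x+r]$. Averaging against $\rho$ leaves affine functions unchanged. Hence each of $G_x-\ell'$, $G_r$, $rG_{xx}$ and $rG_{xr}$ has the form
\[
\frac1r\int_{-1}^1(\gamma-\ell)(x+rs)\,\kappa(s)\,ds
\]
with a fixed smooth function $\kappa$. So all four are bounded by $C\epsilon w$. We have $\partial_{e_1}F=G_x\cdot e_1+G_{xx}\cdot y$ and
\[
\partial_\eta F=G_x\cdot\eta+\inn{\eta,y/r}(G_r\cdot e_1+G_{xr}\cdot y)\qquad\text{for }\eta\perp e_1.
\]
This gives~\eqref{DF} with $w+i\beta=\ell'$.

The quantities $\abs{G-\gamma(x)}$ and $r\abs{G_x}$ are at most $C$ times the oscillation of $\gamma$ on $L$, so $F$ is continuous. The same bounds for $\gamma(x)-x$ show that $F(p)-p$ is bounded on $\R^n$. Moreover, $\norm{DF}\le C(1+r^{-1/4})$, which is locally in $L^n$ because $n/4<n-1$. As $F$ is continuous and is smooth off a line, it belongs to $W^{1,n}_{\loc}$.

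Let $C_0\epsilon\le1/4$. Then $\inn{DF\xi,\xi}\ge\frac34w\abs{\xi}^2$ off the axis, and $u$ is strictly increasing. Therefore $\Delta_F(a,b)>0$ for all $a\ne b$. Being injective, continuous and proper, $F$ is a homeomorphism of $\R^n$. For even $n$ the matrix $w\,\mathrm{Id}+\beta\J$ is a rotation multiplied by a number not less than $w$. So $DF$ has positive determinant and bounded distortion.
\end{proof}

To estimate the variation of $v$, we regard $[0,1]$ as a probability space. The base $6$ digits of a point are independent and uniformly distributed, and $(W_m)$ is a positive martingale with $W_0=1$. Put
\[
S_m=\Big(\sum_{j=1}^m(W_j-W_{j-1})^2\Big)^{1/2},\qquad\tau=\min\{m\colon W_m\le1/2\}.
\]

\begin{lemma}\label{stop}
For all $m\ge1$,
\begin{align}
\E\big(\abs{V_\tau};\ \tau\le m\big)&\ge c\,\epsilon^2m-C,\label{stop1}\\
\E\abs{V_m}&\ge c\max(\epsilon\sqrt m,\ \epsilon^2m).\label{stop2}
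\end{align}
\end{lemma}

\begin{proof}
By the choice of the numbers $\omega_d$, we have $V_j-V_{j-1}=\pm\abs{W_j-W_{j-1}}$. Conditionally on the whole sequence $(W_j)$, the signs of the nonzero terms are independent and fair. By Khintchine's inequality it suffices to prove both estimates with $S$ in place of $\abs{V}$.

Since $\frac13(1+\sqrt{1+\epsilon}+\sqrt{1-\epsilon})\le1-\epsilon^2/12$, we have
\begin{equation}\label{tail}
\PP(\tau>m)\le\sqrt2\,\E\sqrt{W_m}\le\sqrt2/\Lambda,\qquad\text{where }\Lambda:=e^{\epsilon^2m/12}.
\end{equation}
In particular, $\tau$ is finite almost surely. For $t>1$ let $\sigma_t\le\tau$ be the first time at which $W_j$ leaves $(1/2,t)$. Up to that time $W_j\le2t$. Optional stopping gives $\E W_{\sigma_t}=1$, and hence
\[
\frac1{4t}\le\PP(W_{\sigma_t}\ge t)\le\frac1t.
\]
Put $\sigma=\sigma_\Lambda$. By Davis's inequality,
\[
C\,\E S_\sigma\ge\E\max_{j\le\sigma}(W_j-1)\ge\int_1^\Lambda\frac{dt}{4t}=\frac{\epsilon^2m}{48}.
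\]
On the other hand, $\E S_\sigma^2=\E W_\sigma^2-1\le2\Lambda$.

The event $A=\{\sigma=\tau\le m\}$ can fail only if $W_\sigma\ge\Lambda$ or $\tau>m$. By~\eqref{tail}, $\PP(A^c)\le3/\Lambda$. The Cauchy--Schwarz inequality gives $\E(S_\sigma;A^c)\le\sqrt6$. Thus
\[
\E(S_\tau;\ \tau\le m)\ge\E(S_\sigma;A)\ge c\,\epsilon^2m-\sqrt6,
\]
which proves~\eqref{stop1}. It follows that $\E S_m\ge c\,\epsilon^2m-\sqrt6$. We also have
\[
\E S_m\ge\frac1{\sqrt m}\sum_{j=1}^m\E\abs{W_j-W_{j-1}}=\frac23\,\epsilon\sqrt m.
\]
Using the first bound when $\epsilon^2m$ exceeds a large absolute constant, and the second otherwise, we obtain~\eqref{stop2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Take $\epsilon=k/(4C_0)$. By~\eqref{DF}, the mapping $F$ satisfies~\eqref{cone} with the constant $K'=(4+k)/(4-k)\le\min(K,5/3)$. Let
\[
M=\sqrt{K/K'},\quad T=\operatorname{diag}(1,M,\sqrt M,\dots,\sqrt M),\quad f(p)=TF(Tp).
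\]
Then $\inn{Df(p)\xi,\xi}=\inn{DF(Tp)T\xi,T\xi}$, and $1\le\abs{T\xi}\le M$ for unit $\xi$. Therefore $f\in\RR_k(\R^n)$. It inherits from $F$ the properties in the last sentence of Lemma~\ref{ext}. Furthermore,
\begin{equation}\label{trace}
f(xe_1)=u(x)e_1+Mv(x)e_2,\qquad M\ge1,\qquad M\epsilon^2\ge\frac{ck^2}{\sqrt{1-k}}.
\end{equation}
In particular, $f$ fixes $0$ and $e_1$.

(a) Let $I_1,I_2,\dots$ be the maximal $6$-adic intervals $I\subset[0,1]$ with $W_I\le1/2$, listed in order of nonincreasing length. They do not overlap. Those of generation at most $m$ are among the first $6^m$, and they make up the event $\{\tau\le m\}$. By~\eqref{limit} and~\eqref{stop1},
\[
\sum_{i\le6^m}\abs{v[I_i]}\ge c\,\epsilon^2m-C.
\]
So these intervals satisfy the hypothesis of Lemma~\ref{cut}.

Any nondegenerate interval contains a $6$-adic interval $Q$. Let $\psi$ be the increasing affine map of $[0,1]$ onto $Q$. The rule~\eqref{rule} is invariant under $Z\mapsto W_QZ+iV_Q$, and therefore
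\[
v[\psi(I_i)]=\abs{Q}\,\big(W_Q\,v[I_i]+V_Q\abs{I_i}\big).
\]
Since $\sum\abs{I_i}\le1$, the intervals $\psi(I_i)$ also satisfy the hypothesis of Lemma~\ref{cut}. That lemma and~\eqref{trace} prove (a).

(b) For a partition of $[0,1]$ into intervals $I$, put $X=M\sum\abs{v[I]}$. By~\eqref{trace} and the triangle inequality, the sum in (b) is at least
\[
\sqrt{1+X^2}\ge1+\tfrac13\min(X,X^2).
\]
If $N\ge6$, take the intervals of generation $m=\lfloor\log_6N\rfloor$. Then $X=M\,\E\abs{V_m}$, and~\eqref{stop2} gives $\min(X,X^2)\ge cM\epsilon^2m$. If $2\le N<6$, cut at the point $1/3$. As $v(1/3)=\epsilon/6$, we get $X=M\epsilon/3$ and $\min(X,X^2)\ge M\epsilon^2/9$. In both cases we add arbitrary points to reach $N$ parts and apply~\eqref{trace}. The case $N=1$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sufficiency is contained in Theorem~\ref{upper}(b). For $n=2$, the mapping of Theorem~\ref{lower} is reduced quasiconformal with constant $k$. Its $\phi$-variation on any nondegenerate interval of $\R$ is at least $\sum_j\phi(B/j)$ for some $B>0$. By~\eqref{series}, this is infinite when~\eqref{test} fails.
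\end{proof}

\begin{remark}\label{nonconvex}
Let $\phi\ge0$ be any locally bounded function on $[0,\infty)$ with $\phi(0)=0$, and put $\phi^*(t)=\sup_{0<s\le t}\phi(s)/s$. Theorem~\ref{main} remains true with~\eqref{test} replaced by $\int_0^1\phi^*(t)\,dt/t<\infty$.

Indeed, if this integral converges, then $t^2+\int_0^{2t}\phi^*$ is a gauge that dominates $\phi$ and satisfies~\eqref{test}. Conversely, let $\abs{f[J_j]}\ge B/j$ and $0<s\le B/j$. By continuity, $J_j$ contains at least $B/(2js)$ nonoverlapping intervals on which the increment of $f$ has length exactly $s$. So the $\phi$-variation is at least $\sum_j\frac{B}{2j}\phi^*(B/j)$, and this sum diverges with the integral.
\end{remark}

\section{Quasiconformality in higher dimensions}\label{higher}

For $n\ge3$ a member of $\RR_k(\R^n)$ need not be quasiconformal. We conclude by comparing our class with those considered in~\cite{KO1}.

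For $\delta>0$, a mapping is \emph{$\delta$-monotone} if $\Delta_f(a,b)\ge\delta\abs{f(b)-f(a)}$ for all $a\ne b$. Let $\M_n(\delta)$ be the set of matrices $A$ with $\inn{A\xi,\xi}\ge\delta\abs{A\xi}\abs{\xi}$ for all $\xi$. Identify quaternions with the $4\times4$ matrices of left multiplication, and let $\Pi$ be the orthogonal projection onto the purely imaginary ones. In~\cite[\S5]{KO1}, a homeomorphism $f\in W^{1,4}_{\loc}(\R^4;\R^4)$ is called reduced quasiconformal if $Df-\Pi(Df)\in\M_4(\delta)$ a.e.\ for some $\delta>0$.

\begin{proposition}
\begin{enumerate}[\upshape(a)]
\item Every reduced quasiconformal mapping of $\R^4$ belongs to $\RR_k(\R^4)$ for some $k$, and for $n=4$ the mapping in Theorem~\ref{lower} is reduced quasiconformal. Hence~\eqref{test} is also the exact condition for this class to have finite $\phi$-variation on lines.
\item If $n$ is odd, every quasiconformal mapping in $\RR_k(\R^n)$ is $\delta$-monotone for some $\delta>0$, and so has bounded variation on lines.
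\end{enumerate}
\end{proposition}

\begin{proof}
(a) By~\cite[Prop.~5.1]{KO1}, there is $H=H(\delta)$ such that $\norm{A}\le H\abs{A\eta}$ for all $A\in\M_4(\delta)$ and unit $\eta$. Thus $0\le\inn{A\xi,\xi}\le\delta^{-1}H\inn{A\eta,\eta}$ for unit $\xi,\eta$. Imaginary quaternions are skew-symmetric, so $Df$ has the same quadratic form as $Df-\Pi(Df)$. This gives~\eqref{cone}.

For the mapping in Theorem~\ref{lower}, note that $T\J T=M\J$ and that $\J$ is the quaternion $\mathbf i$. By~\eqref{DF}, $Df=M\beta\J+A$, where $\inn{A\xi,\xi}\ge\frac34w\abs{\xi}^2$ and $\norm{A}\le\frac54M^2w$. The matrix $Df-\Pi(Df)=A-\Pi(A)$ has the same quadratic form as $A$. Its norm is at most the Frobenius norm of $A$, hence at most $2\norm{A}$. It therefore belongs to $\M_4(3/(10M^2))$.

(b) Let $A=Df(x)$ and let $S$ be its symmetric part. Since $n$ is odd, the skew-symmetric part annihilates some unit vector $\eta$. If $H$ bounds the linear dilatation of $f$, then for a.e.\ $x$ and all unit $\xi$
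\[
\norm{A}\le H\abs{A\eta}=H\abs{S\eta}\le HK\inn{A\xi,\xi}.
\]
The inequality between the outer terms is convex in $A$, so it survives mollification. Integrating along $[a,b]$ and passing to the limit, we obtain $\abs{f(b)-f(a)}\le HK\Delta_f(a,b)$. Bounded variation follows from~\eqref{add}.
\end{proof}

Thus the quasiconformal members of $\RR_k(\R^n)$ have bounded variation on lines in odd dimensions, while in even dimensions~\eqref{test} is their exact regularity.

\end{document}
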